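\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GL}{\mathrm{GL}}

\title{Sparsest Graphs of Given Degree and Diameter: A Spherical Building Approach to a Problem of Erd\H{o}s, R\'enyi and S\'os}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s, R\'enyi and S\'os asked for the least number of edges in a graph with $n$ vertices, maximum degree at most $\Delta$ and diameter at most $k$. For every fixed $k$ we determine asymptotically how far this number exceeds $n-1$, whenever $\Delta\to\infty$ and $n$ is not of the order of an integer power of $\Delta$. Unless a tree suffices, the excess is asymptotic to an explicit algebraic multiple of $n^2/\Delta^{k-1}$.

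The lower bound is spectral. The upper bound comes from a periodic factorization of the longest element of a Weyl group. The same factorization shows that hypergraphs of large degree and arbitrary rank asymptotically attain the Moore bound.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A network of small diameter needs either vertices of large degree or many edges. Erd\H{o}s and R\'enyi~\cite{ER}, and then Erd\H{o}s, R\'enyi and S\'os~\cite{ERS}, asked for the exact trade between the two: what is the least number $e_k(n,\Delta)$ of edges in a graph with $n$ vertices, maximum degree at most $\Delta$ and diameter at most $k$? The degree--diameter problem is the weaker question of when such a graph exists at all.

Diameter two is governed by finite planes and is the best understood case~\cite{ERS,PS}. For general $k$, the paper~\cite{ERS} gives a lower bound of order $n^2/\Delta^{k-1}$, with a constant that does not grow with $k$. Further bounds and constructions are due to Bollob\'as~\cite{B71}, \cite[Chapter IV]{B78}. Pineda-Villavicencio and Wood~\cite{PW} found the order of magnitude in the equivalent problem where the average degree is prescribed. We know of no earlier asymptotic formula for general $k$. Even the existence question was settled asymptotically only this year, when Cames van Batenburg and Korsky~\cite{CK} constructed graphs of diameter $k$ on $(1-o(1))\Delta^k$ vertices. Their graphs are regular, whereas the graphs that minimize the number of edges are very far from regular.

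In his study of edge zeta functions, Shen~\cite{Shen} follows a geodesic through a spherical building and encodes its steps by double cosets. By a theorem of Luo, the corresponding Weyl group elements form a periodic, length-additive factorization of the longest element. A long product in the Hecke algebra therefore collapses to the opposition operator. Shen uses this to compute eigenvalues. Read combinatorially, it says that walks of one particular length reach almost every target, and almost never reach a target twice.

The present paper applies this principle to $e_k(n,\Delta)$. Our main result, Theorem~\ref{main}, gives the asymptotic value of $e_k(n,\Delta)-(n-1)$ between any two consecutive powers of $\Delta$. In the top range it reads $e_k(n,\Delta)\sim\gamma_kn^2/\Delta^{k-1}$, where $\gamma_k$ grows like $k^2$ and depends on the parity of $k$. For even $k$ the extremal graphs are built from hypergraphs whose degree is smaller than their rank. These are supplied by Theorem~\ref{hyper}, which solves the degree--diameter problem for hypergraphs (see~\cite{BE}) asymptotically for large degree and every rank. The critical orders $n\asymp\Delta^i$ are not covered by Theorem~\ref{main}.

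Several ingredients are borrowed. The flag geometry of \S\ref{sec:collapse} is the one introduced in~\cite{CK}, where it is analysed by odd--even sorting, and the rank-two case of Theorem~\ref{hyper} is their theorem. The factorization we need is classical~\cite[Ch.~V, \S6, Ex.~2]{Bou}. Covering pairs by the lines of a plane goes back to~\cite{ERS}. The lift in \S\ref{sec:lift} is modelled on de Bruijn graphs and on concatenation of covering codes with MDS codes. Inequality~\eqref{kac} is a form of Kac's formula for return times.

\paragraph{Organization of the paper}
\begin{itemize}
\item Section~\ref{s1} defines the constants $\gamma_k$ and states the two theorems.
\item Section~\ref{s2} turns the lower bound into an eigenvalue problem and solves it. It then reduces the upper bound to the theorem on hypergraphs.
\item Section~\ref{s3} collapses an alternating product in the Hecke algebra, constructs the hypergraphs, and finishes both proofs.
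\item Section~\ref{s4} tabulates the constants and describes the graphs for small diameters.
\end{itemize}

\section{Settings and Main Theorem}\label{s1}

Our subject is the number of edges that a graph of given degree and diameter needs beyond a spanning tree. This section introduces the constants that govern it and the hypergraphs that attain them.

\paragraph{The excess}
The \emph{excess} of a connected graph with $n$ vertices and $e$ edges is $e-n+1$. Put
\[
\xi_k(n,\Delta)=e_k(n,\Delta)-n+1 .
\]
The largest tree of maximum degree at most $\Delta$ and diameter at most $k$ has $\Theta(\Delta^{\lfloor k/2\rfloor})$ vertices. No graph of this degree and diameter has more than $1+\Delta+\dots+\Delta^k$ vertices. So the range of interest is from $\Delta^{\lfloor k/2\rfloor}$ to $\Delta^k$.

\paragraph{The constants}
Set $\gamma_1=\frac12$ and $\gamma_2=1$. For $k\ge3$ set
\begin{equation}\label{gamma}
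\gamma_k=\min_{0<x<1}\frac{2-x}{2x^{k-2}(1-x)^2}\quad(k\text{ odd}),\qquad
\gamma_k=\min_{0<x<1}\frac{1}{x^{k/2-1}(1-x)^2}\quad(k\text{ even}).
\end{equation}
Differentiation shows that the minimum is attained at
\[
x_k=\frac12\left(3-\sqrt{\frac{k+7}{k-1}}\,\right)\quad(k\text{ odd}),\qquad
x_k=\frac{k-2}{k+2}\quad(k\text{ even}).
\]

\begin{thm}\label{main}
Fix integers $k\ge2$ and $0\le j<k/2$. If $\Delta\to\infty$ and $\Delta^{k-j-1}\ll n\ll\Delta^{k-j}$, then
\[
\xi_k(n,\Delta)=(\gamma_{k-2j}+o(1))\,\frac{n^2}{\Delta^{k-1}} .
\]
In particular, $e_k(n,\Delta)\sim\gamma_k\,n^2/\Delta^{k-1}$ when $\Delta^{k-1}\ll n\ll\Delta^k$.
\end{thm}

As $j$ varies, these ranges fill all the gaps between consecutive powers of $\Delta$ from $\Delta^{\lfloor k/2\rfloor}$ to $\Delta^k$.

\paragraph{Hypergraphs}
A hypergraph is a finite set with an indexed family of subsets, called hyperedges. Its \emph{degree} is the largest number of hyperedges through a vertex, and its \emph{rank} is the largest size of a hyperedge. Two vertices are adjacent if some hyperedge contains both. Let $N_m(r,s)$ be the largest order of a hypergraph of degree at most $r$, rank at most $s$ and diameter at most $m$. Counting walks gives the Moore-type bound
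\begin{equation}\label{moore}
N_m(r,s)\le\sum_{i=0}^m\bigl(r(s-1)\bigr)^i .
\end{equation}

\begin{thm}\label{hyper}
Fix $m\ge1$. As $r\to\infty$, uniformly in $s\ge2$,
\[
N_m(r,s)=(1+o(1))\bigl(r(s-1)\bigr)^m .
\]
\end{thm}

\paragraph{Notation and conventions.}
We write $f\ll g$ for $f/g\to0$. Implied constants may depend on $k$, $m$ and other quantities declared fixed. Walks are directed and may repeat vertices. The number of edges of a graph $\Gamma$ is $e(\Gamma)$. Inequalities between vectors are entrywise, and $\one$ is the all-ones vector. We use repeatedly that consecutive primes have ratio tending to $1$.

\section{From the Edge Count to an Eigenvalue Problem}\label{s2}

In a sparse graph most vertices have degree $o(\Delta)$. Most shortest paths between them must run through vertices of degree comparable to $\Delta$. We bound the number of such paths through the spectrum of the subgraph on the vertices of large degree. The cases of equality then indicate which graphs to construct.

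\subsection{Excursions and their spectrum}

Let $X$ be a set of vertices. An \emph{excursion} of length $k$ from $X$ is a walk $v_0,\dots,v_k$ with $v_0,v_k\in X$ and $v_1,\dots,v_{k-1}\notin X$.

\begin{prop}\label{excursion}
Let $\Gamma$ have maximum degree at most $\Delta$, and let $k\ge1$. For every vertex set $X$, there are at most $e(\Gamma)\Delta^{k-1}/\gamma_k$ excursions of length $k$ from $X$.
\end{prop}

\begin{proof}
The case $k=1$ is clear, so let $k\ge2$. Let $Y$ be the complement of $X$, and let $\Delta M$ be the adjacency matrix of $\Gamma[Y]$. For $y\in Y$, let $\Delta\beta(y)$ be the number of neighbours of $y$ in $X$. Put
\[
\mu_i=\langle\beta,M^i\beta\rangle\ge0\qquad(i\ge0).
\]
The number of excursions of length $k$ is $\Delta^k\mu_{k-2}$. We must show that $\gamma_k\mu_{k-2}\le e(\Gamma)/\Delta$.

\textbf{Step 1: All lengths together.}
The degree bound says that $\beta+M\one\le\one$. By induction, every partial sum of $h=\sum_{i\ge0}M^i\beta$ is at most $\one$. Hence the series converges and $0\le h\le\one$. It follows that
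\[
\sum_{i\ge0}\mu_i=\langle\beta,h\rangle\le\langle\beta,\one\rangle,\qquad
\sum_{i\ge0}i\,\mu_i=\langle h,Mh\rangle\le\langle\one,M\one\rangle .
\]
Here $\Delta\langle\beta,\one\rangle$ is the number of edges between $X$ and $Y$, and $\Delta\langle\one,M\one\rangle=2e(\Gamma[Y])$. Therefore
\begin{equation}\label{kac}
\sum_{i\ge0}\Bigl(1+\frac i2\Bigr)\mu_i\le\frac{e(\Gamma)}{\Delta}.
\end{equation}

\textbf{Step 2: Diagonalization.}
The matrix $M$ is symmetric. Let $\nu_\lambda$ be the squared norm of the component of $\beta$ in its $\lambda$-eigenspace, so that $\mu_i=\sum_\lambda\nu_\lambda\lambda^i$. By~\eqref{kac} we have $\mu_{2i}\to0$. So only eigenvalues with $|\lambda|<1$ contribute, and all sums below are over these.

For odd $k$, summing the series in~\eqref{kac} gives
\[
\frac{e(\Gamma)}{\Delta}\ge\sum_\lambda\nu_\lambda\,\frac{2-\lambda}{2(1-\lambda)^2}\ge\gamma_k\sum_\lambda\nu_\lambda\lambda^{k-2}.
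\]
The second inequality holds term by term. For $\lambda>0$ it is~\eqref{gamma}, and for $\lambda\le0$ we have $\lambda^{k-2}\le0$.

For even $k$, we first discard the terms of~\eqref{kac} with $i$ odd, which are nonnegative. This leaves
\[
\frac{e(\Gamma)}{\Delta}\ge\sum_{i\ge0}(1+i)\mu_{2i}=\sum_\lambda\frac{\nu_\lambda}{(1-\lambda^2)^2}\ge\gamma_k\sum_\lambda\nu_\lambda\lambda^{k-2}.
\]
The last step is~\eqref{gamma} with $x=\lambda^2$ when $k\ge4$, and is trivial when $k=2$.
\end{proof}

\begin{rem}\label{equality}
For $k\ge3$, equality forces the spectral measure $\nu$ to be concentrated at $x_k$ when $k$ is odd. When $k$ is even, it must be symmetric and concentrated at $\pm\sqrt{x_k}$. This suggests a regular graph on $Y$ in the first case and a biregular bipartite graph in the second.
\end{rem}

\subsection{Reduction to the 2-core}

We now prove the lower bound in Theorem~\ref{main}. Put
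\[
k'=k-2j\ge1,\qquad n'=n/\Delta^j .
\]
The hypothesis of the theorem becomes $\Delta^{k'-1}\ll n'\ll\Delta^{k'}$, and $n^2/\Delta^{k-1}=n'^{\,2}/\Delta^{k'-1}$.

\begin{prop}\label{lower}
Under the hypotheses of Theorem~\ref{main}, every graph $\Gamma$ with $n$ vertices, maximum degree at most $\Delta$ and diameter at most $k$ has excess
\[
\xi\ge(\gamma_{k'}-o(1))\,n'^{\,2}/\Delta^{k'-1}.
\]
\end{prop}

\begin{proof}
We may assume that $\xi=O(n'^{\,2}/\Delta^{k'-1})$.

\textbf{Step 1: The core is small.}
Since $j<k/2$, we have $k-j-1\ge\lfloor k/2\rfloor$, and so $n\gg\Delta^{\lfloor k/2\rfloor}$. Thus any tree of degree at most $\Delta$ and diameter at most $k$ has $o(n)$ vertices. In particular $\Gamma$ is not a tree.

Repeated deletion of leaves produces the $2$-core $C$, and $\Gamma$ is $C$ with a rooted tree hanging from each vertex. The core and these trees are isometric subgraphs of $\Gamma$. Hence each hanging tree has $o(n)$ vertices. Write $d(u)\ge2$ for the degree of $u$ in $C$. Then
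\begin{equation}\label{degsum}
\sum_{u\in C}(d(u)-2)=2\xi-2 .
\end{equation}
If $C$ is a cycle, its length is at most $2k+1$. Otherwise its edges split into \emph{threads}: paths, possibly closed, with inner vertices of degree $2$ and ends of degree at least $3$. We have $d(u)\le3(d(u)-2)$ when $d(u)\ge3$, so~\eqref{degsum} shows that there are at most $3\xi$ threads. Each has length at most $2k+1$, because its middle vertex is within distance $k$ of an end. In either case
\begin{equation}\label{core}
|C|\le e(C)=O(\xi).
\end{equation}

\textbf{Step 2: Almost all vertices have depth $j$.}
Let $v$ lie at depth $h$ in the tree rooted at $u$. The $(1-o(1))n$ vertices outside this tree are reached from $u$ by paths of length at most $k-h$ that start with an edge of $C$. Hence $h<k$ and
\[
n=O\bigl(d(u)\,\Delta^{k-h-1}\bigr).
\]
For $h>j$ this would give $d(u)\gg\Delta$, so no vertex has depth greater than $j$. For $h=j$ it gives $d(u)\ge T$, for some $T\to\infty$ independent of $u$.

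If $j\ge1$, then by~\eqref{core} the number of vertices of depth less than $j$ is
\[
O(\xi\Delta^{j-1})=O(n^2/\Delta^{k-j})=o(n).
\]
So for every $j\geq0$, all but $o(n)$ vertices have depth exactly $j$. Let $R\subseteq C$ be the set of their roots. Each root carries at most $\Delta^j$ of them, so $|R|\ge(1-o(1))n'$. Any two vertices of $R$ are at distance at most $k-2j=k'$ in $C$.

\textbf{Step 3: Counting pairs of roots.}
Fix $0<\theta<1$, and put
\[
Y=\{u\in C: d(u)>\theta\Delta\},\qquad X=R\setminus Y,\qquad C^*=C[X\cup Y].
\]
By~\eqref{core}, $|Y|=O(\xi/\Delta)=O(n'^{\,2}/\Delta^{k'})=o(n')$. Hence $|X|\ge(1-o(1))n'$.

Every $u\in X\cup Y$ has $d(u)\ge\min(T,\theta\Delta)\to\infty$. So~\eqref{degsum} gives
\[
e(C^*)\le\frac12\sum_{u\in X\cup Y}d(u)\le(1+o(1))\,\xi .
\]

Each ordered pair of distinct vertices of $X$ is joined by a walk in $C$ of length at most $k'$. These walks are of three kinds.
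\begin{enumerate}
\item Walks of length between $1$ and $k'-1$. There are $O(e(C)\Delta^{k'-2})$ of them.
\item Walks of length $k'$ with an inner vertex outside $Y$. Their number is at most
\[
(k'-1)\Delta^{k'-2}\sum_{u\in C\setminus Y}d(u)^2\le2k\theta\, e(C)\Delta^{k'-1}.
\]
\item Excursions of length $k'$ from $X$ in $C^*$. By Proposition~\ref{excursion} there are at most $e(C^*)\Delta^{k'-1}/\gamma_{k'}$ of them.
\end{enumerate}
Adding these bounds and using~\eqref{core}, we obtain
\[
(1-o(1))\,n'^{\,2}\le\Bigl(\frac1{\gamma_{k'}}+O(\theta)+o(1)\Bigr)\,\xi\,\Delta^{k'-1},
\]
where the constant in $O(\theta)$ depends only on $k$. Since $\theta$ is arbitrary, the result follows.
\end{proof}

\subsection{From sparse graphs to hypergraphs}

The upper bound is assembled from many copies of one small graph, arranged along the lines of an affine plane.

\begin{lemma}\label{plane}
Let $t$ be a prime. A set of $n$ points has a family of $t^2+t$ blocks, each of size at most $n/t+t$, such that every point lies in $t+1$ blocks and every two points lie in a common block.
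\end{lemma}

\begin{proof}
Map the set to $\F_t^2$ with fibres of size at most $\lceil n/t^2\rceil$, and take the preimages of the affine lines.
\end{proof}

A \emph{$k$-connector} is a graph with a distinguished set of vertices of degree one, called \emph{terminals}, that are pairwise at distance at most $k$. The other vertices are called \emph{inner}.

\begin{lemma}\label{connector}
Assume Theorem~\ref{hyper}, and fix $k\ge2$. As $\Delta\to\infty$, there are $k$-connectors of maximum degree at most $\Delta$ with $L=\Theta(\Delta^{k-1})$ terminals, $O(\Delta^{k-2})$ inner vertices and at most $(\gamma_k+o(1))L^2/\Delta^{k-1}$ edges.
\end{lemma}

\begin{proof}
For $k=2$ take a star with $\Delta$ leaves. For $k\ge3$ put $x=x_k$ and $r=\lfloor x\Delta\rfloor$.

\emph{Odd $k$.} Theorem~\ref{hyper} with $s=2$ gives a graph of degree at most $r$ and diameter at most $k-2$ on $N\sim(x\Delta)^{k-2}$ vertices. Attach $\Delta-r$ terminals to each vertex. Then $L\sim(1-x)N\Delta$, and the number of edges is at most
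\[
N\Bigl(\frac r2+\Delta-r\Bigr)\sim\Bigl(1-\frac x2\Bigr)N\Delta\sim\frac{2-x}{2x^{k-2}(1-x)^2}\cdot\frac{L^2}{\Delta^{k-1}} .
\]

\emph{Even $k$.} Let $m=k/2-1$. Theorem~\ref{hyper} gives a hypergraph of degree at most $r$, rank at most $\Delta$ and diameter at most $m$ on $N\sim(x\Delta^2)^m$ vertices. Two hyperedges of size at most $\Delta/2$ can be replaced by their union without spoiling these bounds. So we may assume that there are at most $2Nr/\Delta+1=O(N)$ hyperedges.

Take the bipartite incidence graph, and attach $\Delta-r$ terminals to each of the $N$ original vertices. Terminals are within distance $2m+2=k$ of each other. Again $L\sim(1-x)N\Delta$, and the number of edges is at most
\[
N\Delta\sim\frac1{x^{m}(1-x)^2}\cdot\frac{L^2}{\Delta^{k-1}} .
\]
In both cases the coefficient is $\gamma_k$, by the choice of $x$.
\end{proof}

\begin{prop}\label{upper}
Assume Theorem~\ref{hyper}. Under the hypotheses of Theorem~\ref{main},
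\[
\xi_k(n,\Delta)\le(\gamma_{k-2j}+o(1))\,n^2/\Delta^{k-1}.
\]
\end{prop}

\begin{proof}
Fix $0<\eta<1/2$. In each step we let $\eta\to0$ at the end.

\textbf{Step 1: The case $j=0$.}
Take a connector from Lemma~\ref{connector} for the degree bound $\Delta'=\lfloor(1-\eta)\Delta\rfloor$, with $L$ terminals. Let $t$ be the least prime with $t\ge(1+\eta)n/L$. Since $\Delta^{k-1}\ll n\ll\Delta^k$, we have
\[
t\to\infty,\qquad t\sim(1+\eta)n/L,\qquad t=o(\Delta)=o(L).
\]
Apply Lemma~\ref{plane} to an $n$-set $V$. For large $\Delta$, each block has at most $L/(1+\eta)+t\le L$ points. For each block take a new copy of the connector, identify the points of the block with distinct terminals, and delete the unused terminals. Any two points of $V$ are now within distance $k$.

The diameter condition must also hold for the inner vertices. Their total number is
\[
O(t^2\Delta^{k-2})=O(nt/\Delta)=o(n),
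\]
so we can identify them with distinct points of $V$. We then delete loops and repeated edges. No distance increases, so we obtain a graph on $V$ of diameter at most $k$.

A point of $V$ is a terminal in $t+1$ copies and an inner vertex in at most one. Its degree is thus at most $\Delta'+t+1\le\Delta$. The number of edges is at most
\[
(t^2+t)(\gamma_k+o(1))\frac{L^2}{\Delta'^{\,k-1}}
=\frac{(1+\eta)^2}{(1-\eta)^{k-1}}\,(\gamma_k+o(1))\,\frac{n^2}{\Delta^{k-1}} .
\]

\textbf{Step 2: The case $j\ge1$.}
Let $k'=k-2j$ and $n_0=\lceil(1-2\eta)^{-j}n/\Delta^j\rceil$, so that $\Delta^{k'-1}\ll n_0\ll\Delta^{k'}$. There is a graph on $n_0$ vertices of degree at most $\Delta$ and diameter at most $k'$, with at most
\[
(\gamma_{k'}+o(1))\,n_0^2/\Delta^{k'-1}=o(n_0\Delta)
\]
edges. For $k'\ge2$ this is Step~1, and for $k'=1$ we take the complete graph.

All but $o(n_0)$ of its vertices have degree at most $\eta\Delta$. From each such vertex hang a rooted tree of depth $j$ in which every non-leaf has $\lfloor(1-\eta)\Delta\rfloor$ children. For large $\Delta$ the result has at least $n$ vertices. Remove leaves of the new trees until exactly $n$ vertices remain. The degree is at most $\Delta$ and the diameter is at most $k'+2j=k$. Hanging trees does not change the excess, which is therefore at most
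\[
(1-2\eta)^{-2j}(\gamma_{k'}+o(1))\,n^2/\Delta^{k-1}.\qedhere
\]
\end{proof}

It remains to prove Theorem~\ref{hyper}.

\section{Hecke Algebra Reduction and Proof of the Main Theorem}\label{s3}

We first obtain hypergraphs of equal degree and rank from the building of $\GL_{2m+1}(\F_q)$, by collapsing an alternating product of double cosets. We then change the rank and the degree separately, at an asymptotically negligible cost.

\subsection{Collapsing the alternating product}\label{sec:collapse}

Let $G=\GL_{2m+1}(\F_q)$, with Borel subgroup $B$ and Weyl group $W=S_{2m+1}$. Let $S=\{s_1,\dots,s_{2m}\}$ be the set of adjacent transpositions, and split it as
\[
I=\{s_1,s_3,\dots,s_{2m-1}\},\qquad J=\{s_2,s_4,\dots,s_{2m}\}.
\]
For $K\subseteq S$, let $w_K$ be the longest element of $W_K=\langle K\rangle$, and put $P_K=BW_KB$. The reflections in $I$ commute with each other, as do those in $J$. Hence
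\begin{equation}\label{index}
\ell(w_I)=\ell(w_J)=m,\qquad P_I\cap P_J=B,\qquad |P_I:B|=|P_J:B|=(q+1)^m .
\end{equation}

\begin{prop}\label{seed}
For every prime power $q$ there is a hypergraph $\mathcal H_q$ of diameter at most $m$ with at least $q^{2m^2}$ vertices, in which every vertex lies in $(q+1)^m$ hyperedges and every hyperedge has $(q+1)^m$ vertices.
\end{prop}

The proof rests on the following analogue of Luo's decomposition~\cite[\S3.4]{Shen}. The two simple reflections that start Luo's sequence are replaced here by the two sets $I$ and $J$. We verify the identity in \S\ref{sec:longest}.

\begin{lemma}\label{longest}
We have $w_S=w_I(w_Jw_I)^m$, and the lengths of the $2m+1$ factors add up to $\ell(w_S)$.
\end{lemma}

In the Iwahori--Hecke algebra, with standard basis $T_w$, the lemma reads
\[
T_{w_I}(T_{w_J}T_{w_I})^m=T_{w_S}.
\]
Thus two opposite chambers are joined by exactly one sequence of $2m+1$ steps of Weyl distances $w_I,w_J,\dots,w_I$. This is why $\mathcal H_q$ is nearly as large as~\eqref{moore} allows.

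\begin{proof}[Proof of Proposition~\ref{seed}]
The vertices of $\mathcal H_q$ are the cosets $gP_I$. Each coset $hP_J$ gives a hyperedge, which consists of the vertices meeting it. The degree and the rank are given by~\eqref{index}.

Write $[i]=1+q+\dots+q^{i-1}$. Since $[2i]/[2]\ge q^{2i-2}$ and $[2i+1]\ge q^{2i}$, the number of vertices is
\[
|G:P_I|=\prod_{i=1}^m\frac{[2i]\,[2i+1]}{[2]}\ge\prod_{i=1}^mq^{4i-2}=q^{2m^2}.
\]

Lemma~\ref{longest} gives a reduced word for $w_S$. Every $w\in W$ lies below $w_S$ in the Bruhat order, so it is the product of a subword of this word. Thus $w=u_0u_1\cdots u_{2m}$, with $u_i\in W_I$ for even $i$ and $u_i\in W_J$ for odd $i$. The Bruhat decomposition now yields
\[
G=P_I(P_JP_I)^m .
\]
Given $g,g'\in G$, write $g^{-1}g'=p_0p_1\cdots p_{2m}$ accordingly, and put $g_i=gp_0\cdots p_{2i}$. Then $g_0P_I=gP_I$ and $g_m=g'$. Both $g_{i-1}P_I$ and $g_iP_I$ meet $g_{i-1}P_J$. So the diameter is at most $m$.
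\end{proof}

\subsection{Separating the rank from the degree}\label{sec:lift}

For even $k$, Lemma~\ref{connector} needs hypergraphs whose rank exceeds their degree by a prescribed factor. Replacing each vertex by $p$ copies would multiply the rank by $p$, but it would multiply the order only by $p$. The next lemma gains the full factor $p^m$.

\begin{lemma}\label{lift}
Let $\mathcal H$ be a hypergraph with $N$ vertices, degree at most $r$, rank at most $s$ and diameter at most $m$. Suppose that every vertex lies in at least $m$ hyperedges. If the prime $p$ is at least the number of hyperedges of $\mathcal H$, then $N_m(r,ps)\ge p^mN$.
\end{lemma}

\begin{proof}
Give the hyperedges $E$ distinct labels $\tau_E\in\F_p$, and put
\[
v_E=(1,\tau_E,\dots,\tau_E^{m-1})\in\F_p^m .
\]
Any $m$ of these vectors form a basis, by the Vandermonde determinant. Define a hypergraph on $V(\mathcal H)\times\F_p^m$ whose hyperedges are the sets $E\times\Lambda$, where $\Lambda$ is an affine line with direction $v_E$. Its degree is at most $r$ and its rank is at most $ps$.

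Let $(y,z)$ and $(y',z')$ be two vertices. A shortest path from $y$ to $y'$ in $\mathcal H$ uses distinct hyperedges $E_1,\dots,E_l$, with $0\le l\le m$. At least $m-l$ further hyperedges contain $y'$. Choose $m-l$ of them and call them $E_{l+1},\dots,E_m$. We obtain vertices $y=y_0,y_1,\dots,y_m=y'$ with $y_{i-1},y_i\in E_i$, where $y_i=y'$ for $i\ge l$.

The $E_i$ are distinct, so $z'-z=\sum_ic_iv_{E_i}$ for some $c_i\in\F_p$. Put $z_i=z+c_1v_{E_1}+\dots+c_iv_{E_i}$. Then $(y_{i-1},z_{i-1})$ and $(y_i,z_i)$ lie in a common hyperedge over $E_i$. Hence the diameter is at most $m$.
\end{proof}

In the opposite direction, rank can be exchanged for degree. Suppose that the pairs of an $s$-set can be covered by blocks of size at most $s'$, with each point in at most $b$ blocks. Replacing every hyperedge by such a family of blocks preserves adjacency. Therefore
\begin{equation}\label{exchange}
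N_m(br,s')\ge N_m(r,s).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{hyper}]
The upper bound is~\eqref{moore}. For the lower bound, it suffices to treat sequences of pairs $(r,s)$ with $r\to\infty$. Every such sequence has a subsequence of one of the following three kinds.

\emph{Case 1: $r\le As$ for a constant $A$.}
Fix a prime power $q$ with $\rho:=(q+1)^m>A$, and note that $\rho\ge m$. Let $t$ be the largest prime with $\rho(t+1)\le r$. Then $t\sim r/\rho$ and $t\le As/\rho$. Let $p$ be the largest prime with $\rho p/t+t\le s$. Then $p\to\infty$ and
\[
p\sim\frac{t(s-t)}{\rho}\ge\Bigl(1-\frac A\rho-o(1)\Bigr)\frac{rs}{\rho^2}.
\]
Lemma~\ref{lift} applied to $\mathcal H_q$ gives $N_m(\rho,\rho p)\ge q^{2m^2}p^m$. By Lemma~\ref{plane}, the pairs of a $\rho p$-set are covered by blocks of size at most $s$, with each point in $t+1$ blocks. Since $\rho^{2m}=(q+1)^{2m^2}$, inequality~\eqref{exchange} gives
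\[
N_m(r,s)\ge q^{2m^2}p^m\ge\Bigl(\frac q{q+1}\Bigr)^{2m^2}\Bigl(1-\frac A\rho-o(1)\Bigr)^m(rs)^m .
\]
Now let $q\to\infty$.

\emph{Case 2: $s$ is constant.}
By Wilson's theorem~\cite{W}, for every sufficiently large $v\equiv1\pmod{s(s-1)}$ there is a family of $s$-subsets of a $v$-set that covers each pair exactly once. Each point lies in $(v-1)/(s-1)$ of them. Put $r_0=\lfloor\sqrt r\rfloor$, and take the largest such $v$ with $r_0(v-1)/(s-1)\le r$. Then $r_0=O(v)$ and $r_0v\sim r(s-1)$. By~\eqref{exchange} and Case~1,
\[
N_m(r,s)\ge N_m(r_0,v)\sim\bigl(r(s-1)\bigr)^m .
\]

\emph{Case 3: $s\to\infty$ and $r/s\to\infty$.}
Let $\pi$ be the largest prime not exceeding $s$, and put $b_i=(\pi^i-1)/(\pi-1)$. Take the least $i\ge2$ with $r/b_i\le\pi^i$, and put $r_0=\lfloor r/b_i\rfloor$.

If $i=2$, then $r/b_i=r/(\pi+1)$. If $i>2$, minimality gives
\[
r/b_i>\pi^{i-1}b_{i-1}/b_i\ge\pi^{2}/(\pi+1).
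\]
In both cases $r_0\to\infty$. The affine lines of $\F_\pi^{\,i}$ cover all pairs of points, and each point lies on $b_i$ lines. By~\eqref{exchange} and Case~1,
\[
N_m(r,s)\ge N_m(r_0,\pi^i)\sim(r_0\pi^i)^m\sim(rs)^m\sim\bigl(r(s-1)\bigr)^m .\qedhere
\]
\end{proof}

\subsection{Summary: proof and a second form of the main theorem}

Theorem~\ref{main} is the combination of three facts.
\begin{enumerate}
\item Proposition~\ref{lower} gives the lower bound.
\item Proposition~\ref{seed}, Lemma~\ref{lift} and~\eqref{exchange} give Theorem~\ref{hyper}.
\item Proposition~\ref{upper} turns Theorem~\ref{hyper} into the matching upper bound.
\end{enumerate}

The top range can also be read as a sharp Moore bound for sparse graphs. It gives the leading constant, for large average degree, in the problem considered in~\cite{PW}.

\begin{cor}\label{average}
Fix $k\ge2$ and let $1\ll a\ll\Delta$. The largest order of a graph with average degree at most $a$, maximum degree at most $\Delta$ and diameter at most $k$ is
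\[
(1+o(1))\,\frac{a\,\Delta^{k-1}}{2\gamma_k}.
\]
\end{cor}

\begin{proof}
Let $n$ be this largest order. For fixed $0<\eta<1$, Theorem~\ref{main} gives such a graph on $\lfloor(1-\eta)a\Delta^{k-1}/(2\gamma_k)\rfloor$ vertices. This proves the lower bound, and shows that $n\gg\Delta^{k-1}$.

Counting walks gives $n^2\le n+an(1+\Delta+\dots+\Delta^{k-1})$, so $n\ll\Delta^k$. Theorem~\ref{main} therefore applies to $n$, and yields $an/2\ge(\gamma_k-o(1))n^2/\Delta^{k-1}$.
\end{proof}

\subsection{The decomposition of the longest element}\label{sec:longest}

For completeness we check the identity on which \S\ref{sec:collapse} depends.

\begin{proof}[Proof of Lemma~\ref{longest}]
Put $v=2m+1$. The permutation $w_I$ raises every odd number below $v$ by one, lowers every even number by one, and fixes $v$. The permutation $w_J$ raises every even number by one, lowers every odd number above $1$ by one, and fixes $1$. We follow a number $i$ through the $v$ factors $w_I,w_J,\dots,w_I$.

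If $i$ is odd, it rises for $v-i$ steps and reaches $v$. The next factor is $w_I$, which fixes it. It then falls for the remaining $i-1$ steps.

If $i$ is even, it falls for $i-1$ steps and reaches $1$. The next factor is $w_J$, which fixes it. It then rises for the remaining $v-i$ steps.

In both cases $i$ ends at $v+1-i$, so the product is $w_S$. The lengths of the factors sum to $vm=\binom v2=\ell(w_S)$.
\end{proof}

\section{Examples: Explicit Constants and Extremal Graphs}\label{s4}

\subsection{Table of constants}

For even $k\ge4$, substituting $x_k$ in~\eqref{gamma} gives
\[
\gamma_k=\frac{(k+2)^2}{16}\Bigl(\frac{k+2}{k-2}\Bigr)^{k/2-1}.
\]
For odd $k$, the constant lies in the field $\mathbb Q\bigl(\sqrt{(k-1)(k+7)}\,\bigr)$. The first values are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|}
\hline
$k$ & $x_k$ & $\gamma_k$\\ \hline
$3$ & $(3-\sqrt5)/2$ & $(11+5\sqrt5)/4\approx5.545$\\ \hline
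$4$ & $1/3$ & $27/4$\\ \hline
$5$ & $(3-\sqrt3)/2$ & $10+52\sqrt3/9\approx20.007$\\ \hline
$6$ & $1/2$ & $16$\\ \hline
$7$ & $(3-\sqrt{7/3})/2$ & $\approx41.99$\\ \hline
$8$ & $3/5$ & $3125/108\approx28.935$\\ \hline
\end{tabular}
\end{center}
As $k\to\infty$ we have $1-x_k\sim2/k$ for odd $k$ and $1-x_k\sim4/k$ for even $k$. Hence $\gamma_k\sim\mathrm e^2k^2/8$ for odd $k$ and $\gamma_k\sim\mathrm e^2k^2/16$ for even $k$. The factor two comes from the negative eigenvalue in Remark~\ref{equality}, which helps only when $k$ is even.

\subsection{Small diameters}

\paragraph{Diameters three and four}
For $k=3$, the connector is a complete graph on about $0.382\,\Delta$ vertices, with the remaining degree spent on terminals. For $k=4$, it is the incidence graph of a family of blocks of size about $\Delta$ that covers all pairs among about $\Delta^2/3$ points. Each point lies in about $\Delta/3$ blocks and carries about $2\Delta/3$ terminals. These two cases need only finite planes.

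\paragraph{Diameters five and six}
The limit of $\xi_k(n,\Delta)\Delta^{k-1}/n^2$ changes each time $n$ passes a power of $\Delta$.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|}
\hline
Range & $k=5$ & $k=6$\\ \hline
$\Delta^2\ll n\ll\Delta^3$ & $1/2$ & $0$ (a tree suffices)\\ \hline
$\Delta^3\ll n\ll\Delta^4$ & $(11+5\sqrt5)/4$ & $1$\\ \hline
$\Delta^4\ll n\ll\Delta^5$ & $10+52\sqrt3/9$ & $27/4$\\ \hline
$\Delta^5\ll n\ll\Delta^6$ & no such graph & $16$\\ \hline
\end{tabular}
\end{center}

\section*{Further Directions}
\addcontentsline{toc}{section}{Further Directions}

Our arguments leave two natural questions open.

\paragraph{(1) The critical orders}
When $n\sim c\Delta^{k-1}$, a typical vertex lies in boundedly many connectors. The answer should then depend on finite intersecting families, as it does for diameter two~\cite{PS}. When $n\sim c\Delta^k$, paths through typical vertices are no longer negligible, and excursions alone do not give the right count. It would be interesting to know for which $c$ regular graphs are asymptotically optimal.

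\paragraph{(2) Hypergraphs of bounded degree}
Theorem~\ref{hyper} requires $r\to\infty$. For $r=2$ and $s\to\infty$ one meets, in dual form, the problem of Erd\H{o}s and Ne\v{s}et\v{r}il on the diameter of line graphs (see~\cite{CK}). Our method says nothing about the correct constant for any fixed $r\ge2$.

\begin{thebibliography}{99}

\bibitem{BE} J.-C.~Bermond and F.~\"O.~Ergincan, \emph{Bus interconnection networks}, Discrete Appl. Math. \textbf{68} (1996), 1--15.

\bibitem{B71} B.~Bollob\'as, \emph{Graphs with given diameter and maximal valency and with a minimum number of edges}, in: Combinatorial Mathematics and its Applications (Oxford, 1969), Academic Press, 1971, 25--37.

\bibitem{B78} B.~Bollob\'as, \emph{Extremal Graph Theory}, Academic Press, 1978.

\bibitem{Bou} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}, Hermann, 1968.

\bibitem{CK} W.~Cames van Batenburg and S.~Korsky, \emph{Asymptotically attaining the Moore bound}, arXiv:2608.03965, 2026.

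\bibitem{ER} P.~Erd\H{o}s and A.~R\'enyi, \emph{On a problem in the theory of graphs} (in Hungarian), Publ. Math. Inst. Hungar. Acad. Sci. \textbf{7} (1962), 623--641.

\bibitem{ERS} P.~Erd\H{o}s, A.~R\'enyi and V.~T.~S\'os, \emph{On a problem of graph theory}, Studia Sci. Math. Hungar. \textbf{1} (1966), 215--235.

\bibitem{PS} J.~Pach and L.~Sur\'anyi, \emph{Graphs of diameter two and linear programming}, in: Algebraic Methods in Graph Theory (Szeged, 1978), North-Holland, 1981, 599--629.

\bibitem{PW} G.~Pineda-Villavicencio and D.~R.~Wood, \emph{The degree-diameter problem for sparse graph classes}, Electron. J. Combin. \textbf{22}(2) (2015), P2.46.

\bibitem{Shen} J.~Shen, \emph{Edge zeta functions and eigenvalues for spherical buildings: a uniform Hecke algebra approach}, arXiv:2405.14395.

\bibitem{W} R.~M.~Wilson, \emph{An existence theory for pairwise balanced designs, III: Proof of the existence conjectures}, J. Combin. Theory Ser. A \textbf{18} (1975), 71--79.

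\end{thebibliography}

\end{document}
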